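\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title{Determining 4-edge-connected components\\ with linked lists and radix sort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the 4-edge-connected components of an
undirected graph can be computed deterministically in linear time, a theorem due
to Nadara, Radecki, Smulewicz and Soko{\l}owski and, independently, to
Georgiadis, Italiano and Kosinas. We describe a set of integers by its minimum,
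its maximum and its size. Sorting such triples once finds the cuts, and sorting
them a second time finds the components. No reduction to 3-edge-connected graphs
is needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Two vertices of an undirected graph are \emph{$k$-edge-connected} if they remain
joined by a path whenever fewer than $k$ edges are deleted. This is an
equivalence relation, and its classes are the \emph{$k$-edge-connected
components} of the graph. A graph with only one class is itself called
$k$-edge-connected. We begin with what is known about finding these components
in a graph with $n$ vertices and $m$ edges.

\paragraph{$\mathbf{k \le 3}$.}
Depth-first search gives linear time algorithms for $k \le 2$~\cite{Tarjan}.
Galil and Italiano~\cite{GI} obtained one for $k=3$, and simpler ones followed,
such as that of Tsin~\cite{Tsin}. Finding 2-edge-cuts comes down to deciding
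which edges of a DFS tree are leapt over by the same set of back edges, and there
are several ways of giving these sets short names. Johnson, Pearson and
Pingali~\cite{JPP} keep them in linked lists and, after adding auxiliary back
edges, name a list by its top element and its size. Georgiadis and
Kosinas~\cite{GK} use the size and the lowest common ancestor of the tails.
Pritchard and Thurimella~\cite{PT} use xors of random labels.

\paragraph{$\mathbf{k = 4}$.}
Linear time was reached independently by Nadara, Radecki, Smulewicz and
Soko{\l}owski~\cite{NRSS} and by Georgiadis, Italiano and Kosinas~\cite{GIK}.
Both algorithms have three stages. The first computes the 3-edge-connected
components and the cactus of 2-edge-cuts in order to reduce the problem to
3-edge-connected graphs, following Dinitz~\cite{Dinitz}; Tsin~\cite{TsinAux} later
performed this stage in a single pass. The second lists the 3-edge-cuts according
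to the number of DFS tree edges they contain. The third turns this list into a
partition of the vertices.

Nadara et al.\ dispose of the cuts with three tree edges by contracting the back
edges and recursing, so that most of their work goes into the cuts with two tree
edges. For these cuts, both papers use the disjoint set union structure of Gabow
and Tarjan~\cite{GT}. The simplest deterministic algorithm known to us is a later
one by Georgiadis, Italiano and Kosinas~\cite{GIK2}, which avoids this structure
and runs on a pointer machine. It keeps the three stages, divides the cuts with
two tree edges into six subcases, and relies on five vertex parameters ($M$,
$\tilde M$, $M_{low1}$, $M_{low2}$, $low_M$) computed by amortized walks down the
tree.

\paragraph{$\mathbf{k \ge 5}$.}
Kosinas~\cite{Kosinas} gave a linear time algorithm for $k=5$, and
Korhonen~\cite{Korhonen} gave one for every fixed $k$, based on lean tree
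decompositions. Both are considerably more involved than the algorithms for
$k=4$.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{NRSS}. As in that paper, the
model of computation is the word RAM.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that computes the 4-edge-connected components
of any undirected multigraph in $\Oh(n+m)$ time.
\end{theorem}

The proof assumes only the basic properties of depth-first search and radix sort,
and it shortens each of the three stages. The first becomes the removal of
vertices of degree at most two; bridges and 2-edge-cuts receive no special
treatment. In the second, all cuts with two tree edges are handled by a single
observation, with no subcases: the minima, maxima and sizes of sets of back edges
can certify that one set contains another (Lemma~\ref{lem:containment}). In the
third, the same three numbers identify the set of cuts that separate a vertex
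from the root, even though these cuts may cross (Lemma~\ref{lem:labels}).

These two lemmas, and the algorithm they allow, are our contribution. The
classification of cuts by their tree edges comes from~\cite{NRSS,GIK}. The
contraction of back edges, with its time analysis, is due to Nadara et
al.~\cite{NRSS}, who also use the first two and the last two back edges leaping
over a tree edge. Our triples are a two-ended variant of the names of Johnson et
al.~\cite{JPP}, and we maintain the lists of back edges as they do. Comparing
sizes to recognize sets that differ in one back edge appears in~\cite{GIK,GIK2}.
Everything we borrow is proved below.

Nadara et al.\ also list the 3-edge-cuts of a 3-edge-connected graph and arrange
them in a tree. Theorem~\ref{thm:main} no longer depends on these results, but we
recover them as well (Theorem~\ref{thm:cuts}).

\subsection{Organization of the work}

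Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:reduction}
removes the vertices of low degree. Section~\ref{sec:cuts} finds a family of cuts
that generates all cuts with at most three edges, at most two of them tree edges.
Section~\ref{sec:components} computes the partition induced by this family and
completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tree} derives the
side results, and Section~\ref{sec:open} poses two questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Graphs.}
Loops and parallel edges are allowed. For a graph $G=(V,E)$ and $X \subseteq V$,
the \emph{boundary} $\delta(X)$ is the set of edges with exactly one endpoint in
$X$. We call $X$ \emph{light} if $|\delta(X)| \le 3$. A set \emph{separates} two
vertices if it contains exactly one of them. Thus $x$ and $y$ are
4-edge-connected, written $x \equiv_G y$, if and only if no light set separates
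them. Connected components can be processed one at a time, so we assume that $G$
is connected.

\paragraph{DFS trees.}
Let $T$ be a DFS tree of a connected loopless graph, with root $r$. We identify
the vertices with their preorder numbers $1,\dots,n$. The set $T_v$ of
descendants of $v$, including $v$, is then an interval with minimum $v$. Any two
of these sets are nested or disjoint. For $v \ne r$, let $e_v$ be the tree edge
between $v$ and its parent. Every edge outside $T$ is a \emph{back edge}: it joins
a vertex, its \emph{tail}, to a proper ancestor, its \emph{head}.

We also identify the back edges with the numbers $1,2,\dots$, assigned in
nondecreasing order of tails. The back edges with tails in $T_v$ then form an
interval $I_v$. Those that leave $T_v$ are said to \emph{leap over} $v$, and they
form the set
\begin{equation}
\label{eq:B}
  B(v) = \{ g \in I_v : \head(g) < v \}.
\end{equation}
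We have $B(r)=\varnothing$, and $\delta(T_v) = \{e_v\} \cup B(v)$ for $v \ne r$.

\paragraph{Xors.}
We write $\oplus$ for the symmetric difference, or \emph{xor}, of sets. If an xor
of several sets separates two vertices, then so does one of these sets. Since
$\delta(X \oplus Y) = \delta(X) \oplus \delta(Y)$, distinct vertices $u,v \ne r$
satisfy
\begin{equation}
\label{eq:two}
  \delta(T_u \oplus T_v) = \{e_u,e_v\} \cup \bigl(B(u) \oplus B(v)\bigr).
\end{equation}
If $r \notin X$ and the tree edges in $\delta(X)$ are $e_{v_1},\dots,e_{v_j}$,
then
\begin{equation}
\label{eq:xor}
  X = T_{v_1} \oplus \dots \oplus T_{v_j},
\end{equation}
because a vertex is in $X$ exactly when its tree path from $r$ uses an odd number
of edges of $\delta(X)$.

\paragraph{Signatures.}
The \emph{signature} of a nonempty finite set $A$ of integers is
\[
  \sigma(A) = (\min A,\ \max A,\ |A|).
\]
Radix sort orders $N$ tuples of constant length with entries in $\{0,\dots,M\}$,
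and so groups the equal ones, in $\Oh(N+M)$ time. In each of our uses, $N$ and
$M$ are linear in the size of the current graph.

\section{Reduction to minimum degree three}
\label{sec:reduction}

The only preprocessing we need is the following folklore step.

\begin{lemma}
\label{lem:reduction}
Given a connected graph $G$, one can compute in linear time a graph $G^\circ$
with $V(G^\circ) \subseteq V(G)$ and $|E(G^\circ)| \le |E(G)|$ such that:
\begin{itemize}
  \item $G^\circ$ either has no vertices, or is connected and loopless with
    minimum degree at least $3$;
  \item the 4-edge-connected components of $G$ are those of $G^\circ$, together
    with one singleton for each vertex outside $G^\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
Delete all loops. Then, while some vertex $x$ has degree at most $2$, delete $x$
and, if it had two distinct neighbors, join them by a new edge. With doubly linked
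adjacency lists, degree counters and a queue of vertices of degree at most $2$,
each step takes constant time. A step creates no loop, does not disconnect the
graph, and does not increase any degree or the number of edges.

Consider one step. The set $\{x\}$ is light, so $x$ forms a component on its own.
For a set $X$ of remaining vertices, the size of its boundary after the step
equals the value of $\min(|\delta(X)|, |\delta(X \cup \{x\})|)$ before the step.
Indeed, with $x$ placed on the better side, the edges at $x$ contribute $1$ if $X$
separates two neighbors of $x$, and $0$ otherwise; this is also the contribution
of the new edge, if there is one. Hence the relation $\equiv$ on the remaining
vertices does not change.
\end{proof}

\section{Generating the cuts}
\label{sec:cuts}

Let $G$ be connected and loopless with minimum degree at least $3$, and fix a DFS
tree $T$. A set and its complement have the same boundary, so it suffices to
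consider light sets that avoid $r$. There may be too many of them to list.
However, to decide which vertices they separate, we only need a family of light
sets from which they can be obtained by xors. We proceed according to the number
of tree edges in the boundary.

\subsection{At most one tree edge}

By~\eqref{eq:xor}, a light set that avoids $r$ and has at most one tree edge in
its boundary is either empty or a member of
\[
  \Ff_1 = \{ T_v : |B(v)| \le 2 \}.
\]
All members of $\Ff_1$ are light. Note that $V = T_r$ is one of them.

\subsection{Two tree edges}

By~\eqref{eq:two} and~\eqref{eq:xor}, we are looking for pairs $u,v$ such that
$B(u)$ is obtained from $B(v)$ by deleting at most one edge. Signatures recognize
such pairs, whichever of the two vertices is deeper.

\begin{lemma}
\label{lem:containment}
Let $B(u)$ and $A \subseteq B(v)$ be nonempty. If $\sigma(B(u)) = \sigma(A)$, then
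$B(u) \subseteq B(v)$.
\end{lemma}
\begin{proof}
Both ends of the interval $J=[\min A, \max A]$ lie in $B(u) \cap B(v)$, so
$J \subseteq I_u \cap I_v$. As $B(u) \subseteq J$, equation~\eqref{eq:B} gives
\[
  B(u) = \{ g \in J : \head(g) < u \}, \qquad
  B(v) \cap J = \{ g \in J : \head(g) < v \}.
\]
One of these two sets therefore contains the other. The first has exactly $|A|$
elements and the second contains $A$, so the second contains the first.
\end{proof}

It is thus enough to look up, for each vertex $v$, the signatures in
\[
  \Sigma(v) = \{ \sigma(A) : A \subseteq B(v),\ |A| \ge 2,\
                 |B(v) \setminus A| \le 1 \}.
\]
There are at most four of them. Let $g_1 < \dots < g_c$ be the elements of
$B(v)$. Then $\Sigma(v)$ is empty for $c \le 1$, it consists of $(g_1,g_2,2)$ for
$c=2$, and for $c \ge 3$ it consists of
\[
  (g_1,g_c,c), \qquad (g_2,g_c,c-1), \qquad (g_1,g_{c-1},c-1), \qquad
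  (g_1,g_c,c-1).
\]

\begin{definition}
For a triple $s$, let $\rep(s)$ be the least vertex $w$ with
$B(w) \ne \varnothing$ and $\sigma(B(w)) = s$, if there is one. We put
\[
  \Ff_2 = \{ T_v \oplus T_{\rep(s)} : v \in V,\ s \in \Sigma(v),\
             \rep(s) \text{ exists and differs from } v \}
\]
and $\Ff = \Ff_1 \cup \Ff_2$. A member of $\Ff$ is stored as the one or two
vertices that define it.
\end{definition}

\begin{lemma}
\label{lem:family}
The family $\Ff$ has the following properties.
\begin{enumerate}
  \item[(a)] Every member of $\Ff_2$ is light and has the form
    $T_u \setminus T_v$, where $u \ne r$ is a proper ancestor of $v$ and
    $|B(u) \cap B(v)| \ge 2$.
  \item[(b)] Every light set that avoids $r$ and has at most two tree edges in
    its boundary is an xor of members of $\Ff$.
  \item[(c)] $\Ff$ has at most $5n$ members and can be computed in $\Oh(n+m)$
    time.
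\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w = \rep(s) \ne v$ for some $s \in \Sigma(v)$. By
Lemma~\ref{lem:containment} we have $B(w) \subseteq B(v)$, and the last entry of
$s$ shows that $|B(w)| \ge \max(2, |B(v)|-1)$. In particular $v,w \ne r$, and
$T_v \oplus T_w$ is light by~\eqref{eq:two}. The tail of any edge of $B(w)$ lies
in both $T_v$ and $T_w$, so these sets are nested and their xor has the stated
form.

(b) Only the case of two tree edges remains. The set is then $T_u \oplus T_v$,
where by symmetry we may assume $B(u) \subseteq B(v)$ and
$|B(v) \setminus B(u)| \le 1$. If $|B(v)| \le 2$, then $T_u, T_v \in \Ff_1$.
Otherwise $|B(u)| \ge 2$, so $s = \sigma(B(u))$ lies in both $\Sigma(u)$ and
$\Sigma(v)$, and $w=\rep(s)$ exists. Now
\[
  T_u \oplus T_v = (T_u \oplus T_w) \oplus (T_v \oplus T_w),
\]
and each bracket is empty or belongs to $\Ff_2$.

(c) Each vertex contributes at most one set to $\Ff_1$ and four to $\Ff_2$. For
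$v=n,\dots,1$, we build $B(v)$ as a sorted doubly linked list with a length
counter. Take the back edges with tail $v$, attach after them the lists of the
children of $v$ in preorder, and unlink the back edges with head $v$, all of which
are present. The lists of the children are consumed, not copied, so attaching one
takes constant time. The result is sorted because back edges are numbered by their
tails. Its length, its first two elements and its last two elements give
$\Sigma(v)$ and, if the list is nonempty, $\sigma(B(v))$. Every back edge is
inserted once and unlinked once, so the total time is linear. Finally, we radix
sort all the signatures $\sigma(B(w))$ together with the elements of all the sets
$\Sigma(v)$, and read off $\rep$ in each group of equal triples.
\end{proof}

\subsection{Three tree edges}

Here we follow Nadara et al.~\cite{NRSS}. Let $G'$ be the graph obtained from $G$
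by contracting all back edges, and let $\pi \colon V \to V(G')$ be the contraction
map. Both are computed in linear time from the connected components of $G-E(T)$.
The graph $G'$ is connected, and its edges are the tree edges of $G$. Since the
minimum degree of $G$ is at least $3$,
\begin{equation}
\label{eq:shrink}
  |E(G')| = n-1 < \tfrac{2}{3} m .
\end{equation}
The sets with no back edge in their boundary are exactly the sets $\pi^{-1}(Y)$
for $Y \subseteq V(G')$, and $\pi^{-1}(Y)$ has the same boundary in $G$ as $Y$ has
in $G'$.

\begin{lemma}
\label{lem:split}
We have $x \equiv_G y$ if and only if no member of $\Ff$ separates $x$ and $y$,
and $\pi(x) \equiv_{G'} \pi(y)$.
\end{lemma}
\begin{proof}
The members of $\Ff$ and the preimages of the light sets of $G'$ are light in $G$,
so both conditions are necessary. Conversely, suppose that a light set $X$
separates $x$ and $y$; we may assume $r \notin X$. If $\delta(X)$ has at most two
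tree edges, then some member of $\Ff$ separates $x$ and $y$ by
Lemma~\ref{lem:family}(b). Otherwise $\delta(X)$ has no back edge, so $\pi(X)$ is
a light set of $G'$ that separates $\pi(x)$ and $\pi(y)$.
\end{proof}

\section{Reconstructing the 4-edge-connected components}
\label{sec:components}

It remains to group together the vertices that lie in the same members of $\Ff$.
Every member has the form $T_u$ or $T_u \setminus T_v$; we call $u$ its
\emph{top}. Number the members $S_1,S_2,\dots$ in nondecreasing order of tops, and
let
\[
  C(x) = \{ i : x \in S_i \}.
\]
This set is nonempty, since $V \in \Ff$. It turns out to be determined by its
signature.

\begin{lemma}
\label{lem:labels}
If $\sigma(C(x)) = \sigma(C(y))$, then $C(x) = C(y)$.
\end{lemma}
\begin{proof}
Let $t$ be the top of the member numbered $\max C(x) = \max C(y)$, so that
$x,y \in T_t$. If a member with top $u$ contains $x$ or $y$, then $u \le t$ and
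$T_u$ meets $T_t$. Hence $T_u$ contains $T_t$, and with it both $x$ and $y$.

Suppose that $C(x) \ne C(y)$. As these sets have equal sizes, some member $S$
contains $x$ but not $y$, and some member $S'$ contains $y$ but not $x$. By the
previous paragraph, neither belongs to $\Ff_1$. Write $S = T_u \setminus T_v$ and
$S' = T_{u'} \setminus T_{v'}$ as in Lemma~\ref{lem:family}(a), and assume by
symmetry that $u \le u'$.

Of the two vertices $x$ and $y$, the set $T_v$ contains only $y$, the set $T_{v'}$
contains only $x$, and $T_{u'}$ contains both. Since subtrees are nested or
disjoint, $T_v$ lies inside $T_{u'}$ and is disjoint from $T_{v'}$. That is,
$T_v \subseteq S'$. Now take two edges of $B(u) \cap B(v)$. Their tails are in
$T_v \subseteq S'$, while their heads are smaller than $u \le u'$ and hence
outside $S'$. Together with $e_{u'}$ and $e_{v'}$, they give four edges in
$\delta(S')$. This is impossible, as $S'$ is light.
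\end{proof}

\begin{lemma}
\label{lem:compute_labels}
Given $\Ff$, all the signatures $\sigma(C(x))$ can be computed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
Number the members by radix sort. Then traverse $T$ in depth-first order, keeping
$C(x)$ for the current vertex $x$ in a sorted doubly linked list with a length
counter. The list is initially empty. On entering $x$, unlink the members of the
form $T_u \setminus T_x$, and append the members with top $x$ in increasing order.
The list stays sorted, because the older elements have smaller tops, so we can
read off $\sigma(C(x))$. On leaving $T_x$, undo these operations in reverse order.
An unlinked element keeps its pointers to its two former neighbors, so it is put
back in constant time (the ``dancing links'' technique~\cite{Knuth}). Each member
of $\Ff$ causes at most four list operations.
\end{proof}

Algorithm~\ref{alg:main} puts the pieces together. It returns the partition as an
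array of class numbers, and each call numbers the vertices and edges of its own
graph afresh.

\begin{algorithm}[ht]
\caption{The 4-edge-connected components of a connected graph}
\label{alg:main}
\begin{algorithmic}[1]
\Function{Components}{$G$}
  \State replace $G$ by $G^\circ$; each deleted vertex becomes a class
    \Comment{Lemma~\ref{lem:reduction}}
  \If{$G$ has any vertices left}
    \State compute a DFS tree and the family $\Ff$
      \Comment{Lemma~\ref{lem:family}}
    \State compute $\sigma(C(x))$ for every vertex $x$
      \Comment{Lemma~\ref{lem:compute_labels}}
    \State contract the back edges to obtain $G'$ and $\pi$
    \State $\ell \gets$ \Call{Components}{$G'$}
    \State radix sort the vertices $x$ by the key
      $\bigl(\sigma(C(x)),\, \ell(\pi(x))\bigr)$
    \State make each group of vertices with equal keys a class
  \EndIf
  \State \Return the classes
\EndFunction
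\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} on each connected component. By
Lemma~\ref{lem:reduction} and~\eqref{eq:shrink}, a call on a graph with $m$ edges
makes at most one recursive call, on a connected graph with fewer than $2m/3$
edges.

Correctness follows by induction on $m$. By Lemma~\ref{lem:labels} and the
induction hypothesis, two vertices of $G^\circ$ have equal keys exactly when no
member of $\Ff$ separates them and their images are 4-edge-connected in $G'$. By
Lemmas~\ref{lem:split} and~\ref{lem:reduction}, the classes returned are the
4-edge-connected components.

A connected graph has $n \le m+1$, so a call takes $\Oh(m+1)$ time apart from the
recursion. The numbers of edges decrease geometrically, so the whole recursion
also takes $\Oh(m+1)$ time. Summing over the connected components gives
$\Oh(n+m)$.
\end{proof}

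\section{The list and the tree of 3-edge-cuts}
\label{sec:tree}

We now recover the side results of~\cite{NRSS}. A \emph{3-edge-cut} is a set of
three edges whose removal disconnects the graph. In a 3-edge-connected graph with
a fixed root $r$, every 3-edge-cut is the boundary of a set avoiding $r$, which is
unique by~\eqref{eq:xor}. We call this set its \emph{side}. The sides are exactly
the nonempty light sets that avoid $r$.

\begin{theorem}
\label{thm:cuts}
Given a 3-edge-connected graph $G$, one can compute deterministically in linear
time:
\begin{enumerate}
  \item[(a)] the list of all 3-edge-cuts of $G$;
  \item[(b)] a tree $H$, a map $\psi \colon V \to V(H)$ and a bijection between
    the 3-edge-cuts and the edges of $H$, such that each cut splits $V$ in the
    same way as the corresponding edge does through $\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) A graph with one vertex has no cuts. Otherwise, delete the loops; the minimum
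degree is then at least $3$. For $u \ne r$, the sets $B(u)$ have at least two
elements each, and they are pairwise distinct by~\eqref{eq:two}.
Lemma~\ref{lem:containment} therefore gives $\rep(\sigma(B(u))) = u$.

The sides of the cuts with one tree edge are the members of
$\Ff_1 \setminus \{V\}$, and we read their edges off the lists $B(v)$. A cut with
two tree edges has side $T_u \oplus T_v$, where $B(v)$ consists of $B(u)$ and one
more edge $g$. This side is produced exactly once in the construction of $\Ff_2$,
from $v$ and $s=\sigma(B(u))$. Conversely, every member of $\Ff_2$ is such a side
by Lemma~\ref{lem:family}(a). The cut is $\{e_u,e_v,g\}$, and $g$ is the sum of
the elements of $B(v)$ minus that of $B(u)$; these sums are maintained along with
the length counters. Finally, the cuts with three tree edges are the 3-edge-cuts
of $G'$, which is again 3-edge-connected. We list them recursively, with each edge
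carrying its original name. By~\eqref{eq:shrink}, the total time, and hence the
number of cuts, is linear.

(b) We first recall why any two sides are nested or disjoint, a classical
fact~\cite{DKL}. Otherwise, two sides $X$ and $Y$ divide $V$ into four nonempty
parts, each with a boundary of size at least $3$. These boundaries consist of
edges of $\delta(X) \cup \delta(Y)$, each counted twice, so their sizes sum to at
most $12$ and all equal $3$. But then
$\delta(X) = \delta(X \cap Y) \oplus \delta(X \setminus Y)$ has even size, a
contradiction.

Let the nodes of $H$ be $V$ and all the sides. The parent of a side is the
smallest node that properly contains it, and $\psi(x)$ is the smallest node that
contains $x$. The vertices mapped into the subtree of a side $X$ are exactly the
elements of $X$, so we assign $\delta(X)$ to the edge between $X$ and its parent.

To compute $H$ and $\psi$, fix a DFS tree of $G$. By~\eqref{eq:xor}, each side is
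an xor of at most three intervals, so its size and its at most three maximal
intervals can be found in constant time. Radix sort all these intervals by their
left ends, breaking ties by decreasing size of the side. Sweep $x=1,\dots,n$ with
a stack that holds the nodes containing $x$, from $V$ at the bottom to the
smallest one on top. A node containing exactly one of $x-1$ and $x$ is a subset of
every node containing both. Hence the stack is updated by popping the sides whose
intervals end at $x-1$ and then pushing, in sorted order, those whose intervals
begin at $x$. The top of the stack is $\psi(x)$, and each side is pushed directly
onto its parent. Every side is pushed at most three times, so the sweep takes
linear time.
\end{proof}

\section{Open problems}
\label{sec:open}

Lemma~\ref{lem:containment} holds for an arbitrary nonempty $A \subseteq B(v)$,
and the contraction preserves cuts of any size that have no back edge. Among cuts
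with four edges, those with three tree edges and one back edge escape both tools.

\paragraph{Problem 1.}
Is there a comparably short proof that the 5-edge-connected components can be
found in linear time~\cite{Kosinas,Korhonen}?

\bigskip

Our radix sorts use computed sizes of sets as array indices. For this reason we
state our bounds for the word RAM, and do not claim the pointer machine bound
of~\cite{GIK2}.

\paragraph{Problem 2.}
Can Algorithm~\ref{alg:main} be implemented in linear time on a pointer machine
without losing its simplicity?

\end{document}
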